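# OPTIMAL MIXTURES AND BOUNDED RELATIVE ERROR FOR MONTE CARLO EVALUATION OF EXCEEDANCE PROBABILITIES WITH IRREGULAR BOUNDARIES

Claude

*Autonomous unpublished manuscript*

Chan and Lai [*Ann. Appl. Probab.* **17** (2007) 440–473] showed that a mixture of exponentially twisted measures estimates a boundary crossing probability of a random walk with bounded relative error, provided that the boundary is smooth and its most likely crossing points form a nondegenerate manifold. We determine what can be achieved without these assumptions. We find the order of the smallest second moment attainable by such mixtures, and give an explicit mixture that attains it. Bounded relative error requires neither the manifold nor its nondegeneracy, but for certain continuously differentiable boundaries no mixture of i.i.d. laws achieves it. A different unbiased estimator, based on last exits, has bounded relative error in all these cases. For lattice or smooth increments it allows Borel boundaries and has bounded expected cost per run.

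**1. Introduction.** Let $Y$ be an unbiased estimator of a small probability $p$. The average of $m$ independent copies of $Y$ has relative variance $(EY^2/p^2-1)/m$. One says that $Y$ has *bounded relative error* if $EY^2=O(p^2)$, so that the number of runs needed for a given accuracy stays bounded as $p\to0$. To estimate $p=P\{T<\infty\}$ for a stopping time $T$, importance sampling draws from a measure $Q$ and uses $Y=L\mathbf 1_{\{T<\infty\}}$, where $L=dP/dQ$ on $\mathcal F_T\cap\{T<\infty\}$. Its second moment is

$$V(Q)=E_Q(L^2;T<\infty)=E(L;T<\infty).\tag{1.1}$$

We set $V(Q)=\infty$ if $L$ does not exist.

Let $S_n=\xi_1+\cdots+\xi_n$ be a random walk in $\mathbf R^d$ whose increments have distribution $F$, mean $\mu_0$ and nonsingular covariance. Put $\psi(\theta)=\log Ee^{\theta'\xi_1}$, and assume that $0$ lies in the interior $\Theta^o$ of $\Theta=\{\psi<\infty\}$. Under $P_\theta$ the increments are i.i.d. with distribution $dF_\theta(x)=e^{\theta'x-\psi(\theta)}dF(x)$. Let $\phi(\mu)=\sup_\theta\{\theta'\mu-\psi(\theta)\}$. For $\mu\in\Lambda^o:=\nabla\psi(\Theta^o)$, the supremum is attained at $\theta_\mu=(\nabla\psi)^{-1}(\mu)$. Our main concern is

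$$p_c=P\Big\{\max_{n_0\le n\le n_1}ng(S_n/n)\ge c\Big\},\qquad n_0\sim\delta c,\quad n_1\sim ac,\quad 0<\delta\le a<\infty.\tag{1.2}$$

Siegmund [17] obtained bounded relative error for one-dimensional level crossing with a single twisted measure. For nonconvex targets a single twist can fail badly, as Glasserman and Wang [11] showed, and one turns to mixtures, following Sadowsky and Bucklew [16]. The closest earlier result is Theorem 1 of Chan and Lai [6], which gives a mixture with $V(Q)=O(p_c^2)$. It assumes that $g$ is twice continuously differentiable, that the maximizers of $g/\phi$ form a manifold, and that a Hessian is nonsingular in the normal directions. Its proof uses the asymptotic formula for $p_c$ in [5]; see also Borovkov and Mogul'skii [4] for asymptotics of multidimensional hitting probabilities.

For other hitting and tail probabilities, efficiency on the logarithmic scale is established in [7, 8, 10, 18]. For a fixed sample size and suitably regular sets, the polynomial loss of a fixed twist is removed by the state-dependent twisting of Blanchet, Leder and Glynn [3] and by the saddlepoint estimators of Agarwal, Dey and Juneja [2]. The recent papers [13, 20] improve on twisting for Gaussian events with a smooth boundary and a unique nondegenerate most likely point.

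In Section 2 we solve the mixture problem, up to constant factors, for general boundaries. For (1.2) the answer involves the function

$$H_c(\mu)=\max_{n_0\le n\le n_1}e^{-n\phi(\mu)}\mathbf 1_{\{ng(\mu)\ge c\}}\mathbf 1_K(\mu),\tag{1.3}$$

where $K$ is a suitable compact set. Apart from $K$, this is the function by which the mixing density in [6] is motivated. For $\nu\in c^{-1/2}\mathbf Z^d$, let $m_1(\nu)$ be the mean and $m_2(\nu)$ the root mean square of $H_c$ over the cube $\nu+[0,c^{-1/2})^d$. We show that

$$\frac1{p_c^2}\inf_WV\Big(\int P_\theta\,W(d\theta)\Big)\asymp\bigg(\frac{\sum_\nu m_2(\nu)}{\sum_\nu m_1(\nu)}\bigg)^2,\tag{1.4}$$

where $\asymp$ means that the ratio of the two sides is bounded away from $0$ and $\infty$. Here $g$ need only be Borel if $F$ is smooth. For arbitrary $F$ we take $g$ locally Lipschitz, with a transversality condition at time $n_1$, and then no mixture of i.i.d. laws of any kind improves on (1.4). When the most likely crossing times lie strictly inside the time window, the ratio is bounded for every semiconvex $g$. For Lipschitz $g$ it can have any order $c^\beta$ with $0\le\beta\le d/2$.

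The conclusion of Chan and Lai's theorem therefore cannot hold for general boundaries as long as one uses mixtures. Section 3 recovers it with a different estimator. For lattice or smooth $F$, this estimator costs $O(1)$ operations per run, whereas a run of a mixture costs order $c$. Section 4 extends the results to uniformly recurrent Markov random walks; we do not treat the more general chains of [6], Section 3. Section 5 discusses implementation and examples.

**2. Asymptotically optimal mixtures for general boundaries.** Throughout, $C$ and $\kappa$ denote positive constants that do not depend on $c$ and may change from line to line. All statements are for sufficiently large $c$.

2.1. *Assumptions and the mixing distribution.* Let $B$ be a Borel subset of $\{1,2,\dots\}\times\mathbf R^d$ that depends on $c$. Put

$$Z_n=(n,S_n),\qquad T=\inf\{n:Z_n\in B\},\qquad p=P\{T<\infty\},\qquad \ell_\theta(n,x)=\theta'x-n\psi(\theta).$$

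We assume that $p>0$ and that $B$ is the disjoint union of a main part $B'$ and a remote part $B''$ with the following properties, in which $K,\Theta_0,\eta,\alpha$ and $R'$ do not depend on $c$.

(C1) On $B'$ we have $n_0\le n\le n_1$ and $x/n\in K$, where $n_0\asymp n_1\asymp c$ and $K$ is a compact subset of $\Lambda^o\setminus\{\mu_0\}$.

(C2) There are a nonempty finite set $\Theta_0\subset\Theta^o$ and $\eta>0$ such that $\max_{\theta\in\Theta_0}\ell_\theta(n,x)\ge\log(1/p)+\eta(c+n)$ on $B''$.

(C3) One of the following holds.

- (i) $\xi_1\in\mathbf Z^d$, and the differences of its possible values generate $\mathbf Z^d$. In this case we discard the nonlattice points of $B$.
- (ii) For some $\alpha>0$, $|Ee^{(\theta+it)'\xi_1}|=O(|t|^{-\alpha})$ as $|t|\to\infty$, uniformly over compact subsets of $\Theta^o$. Moreover, $n\ge\lceil(d+1)/\alpha\rceil$ on $B$.
- (iii) $F$ is arbitrary, and every point of $B'$ is within distance $R'$ of some $(n,x)$ for which $\{n\}\times\{y:|y-x|\le R\}\subset B'$. Here $R=R(F,K)$ is the constant in Lemma 1(b) below.

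Conditions (C1) and (C2) say that the event is a large deviation in the range covered by exponential twisting. In cases (i) and (ii), nothing is assumed about the shape of $B'$. Section 2.4 verifies the conditions for (1.2).

Fix a compact neighborhood $K_1$ of $K$ in $\Lambda^o\setminus\{\mu_0\}$. Let $\Theta_1=\Theta_0\cup\{\theta_\mu:\mu\in K_1\}$ and $\ell=\max_{\theta\in\Theta_1}\ell_\theta$. Then $\ell$ is Lipschitz on $\mathbf R^{d+1}$, and $\ell(n,x)=n\phi(x/n)$ when $x/n\in K_1$.

In case (ii), let $\lambda$ be Lebesgue measure and $[x]=x$. In cases (i) and (iii), let $\lambda$ be counting measure on $\mathbf Z^d$ and $[x]$ the coordinatewise integer part. Put $\bar B=\{(n,[x]):(n,x)\in B'\}$ and

$$I(f)=c^{-d/2}\sum_n\int(\mathbf 1_{\bar B}\,f\,e^{-\ell})(n,x)\,\lambda(dx).\tag{2.1}$$

Let $\mu(n,x)=x/n$ on the convex set $\{n_0\le n\le n_1,\ |x|\le n\max_{\nu\in K_1}|\nu|\}$, and extend it to $\mathbf R^{d+1}$ by projecting onto this set. Then $\mu(\cdot)$ is bounded and has Lipschitz constant $O(1/c)$. With $\mathcal N=K_1\cap c^{-1/2}\mathbf Z^d$, define

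$$h_\nu(z)=e^{-\sqrt c\,|\mu(z)-\nu|},\qquad v(\nu)=I(h_\nu e^{-\ell}),\qquad A=\sum_{\nu\in\mathcal N}\sqrt{v(\nu)},\tag{2.2}$$

$$Q^*=\frac1{2A}\sum_{\nu\in\mathcal N}\sqrt{v(\nu)}\,P_{\theta_\nu}+\frac1{2|\Theta_0|}\sum_{\theta\in\Theta_0}P_\theta.\tag{2.3}$$

The idea behind (2.3) is that the twist $\theta_\nu$ is suited to crossings whose direction is within $O(c^{-1/2})$ of $\nu$. If it has weight $w_\nu$, these crossings should contribute about $v(\nu)/w_\nu$ to (1.1). As in Neyman's allocation for stratified sampling, the total is smallest when $w_\nu\propto\sqrt{v(\nu)}$.

THEOREM 1. *Assume* (C1)–(C3).

(a) *With the infimum taken over all probability measures $W$ on $\Theta$,*

$$V(Q^*)\asymp\inf_WV\Big(\int P_\theta\,W(d\theta)\Big)\asymp A^2.\tag{2.4}$$

*Some such mixture has bounded relative error if and only if $A=O(I(1))$.*

(b) *In cases* (i) *and* (iii), (2.4) *remains true when the infimum is taken over all mixtures of laws of i.i.d. sequences in $\mathbf R^d$. In these cases $A^2=O(c^{d/2}p^2)$.*

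2.2. *Local bounds and the position at the first crossing.* Let $D(x)=x+[0,1)^d$. For a distribution $G$ with mean $\mu_G$, let $P_G$ make the increments i.i.d. with law $G$, and put $\chi_G(t)=E_Ge^{it'(\xi_1-\mu_G)}$. Write $\chi_\theta$ when $G=F_\theta$. Let $\mathbf T=[-\pi,\pi]^d$ in case (i) and $\mathbf T=\mathbf R^d$ in case (ii). The next lemma is of a standard type (cf. Stone [19]). We prove it in the Appendix because we need its uniformity.

LEMMA 1. (a) *Suppose that $|\chi_G(t)|\le e^{-\kappa|t|^2}$ for $|t|\le\kappa$, and that $P_G\{|S_k-k\mu_G|\ge r\sqrt n\}\le C_0e^{-\kappa r}$ for all $k\le n$ and $r>0$. Then*

$$P_G\{S_n\in D(x)\}\le Cn^{-d/2}\exp\{-\kappa|x-n\mu_G|/(2\sqrt n)\},$$

*where $C$ depends only on $\kappa$, $C_0$ and $d$. The hypotheses hold for $G=F_\theta$, uniformly in $\theta\in\Theta_1$ and $n\ge1$.*

(b) *There exists $R$ such that $P_{\theta_\mu}\{|S_n-n\mu|\le R\}\ge\kappa n^{-d/2}$ for all $\mu\in K$ and all large $n$.*

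(c) *In case* (i), *and in case* (ii) *for $n\ge\lceil(d+1)/\alpha\rceil$,*

$$|\chi_\theta(t)|^n\le C(1+\sqrt n|t|)^{-d-1}\qquad(\theta\in\Theta_1,\ t\in\mathbf T).\tag{2.5}$$

*Under $P_\theta$, $S_n$ has a $\lambda$-density $f_{\theta,n}\le Cn^{-d/2}$, which is continuous in case* (ii). *Moreover, $f_{\theta,n}(x)\asymp n^{-d/2}$ for $(n,x)\in B'$ and $\theta=\theta_{x/n}$.*

The second moment (1.1) depends only on the first point $Z_T$ visited in $B$, whereas (2.1) counts all points of $B'$. We need to compare the two with the weight $e^{-\ell}$ present. Call $f$ *admissible* if $f=he^{-s\ell}$, where $s\in\{0,1\}$ and $\log h$ is Lipschitz on $\mathbf R^{d+1}$ with constant at most $\gamma$. The small constant $\gamma>0$ is fixed in the next proof. Let $J(f)=\sum_nE[f(Z_n);Z_n\in B']$.

LEMMA 2. *Uniformly over admissible $f$ and over $k\ge1$,*

$$J(f)\asymp I(f)\le C\,E[f(Z_T);T<\infty],\tag{2.6}$$

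$$\sum_nP\{Z_n\in B',\ Z_{n+k}\in B'\}\le Ce^{-\kappa k}I(1).\tag{2.7}$$

*In case* (iii), *we also have $I(f)\asymp c^{-d/2}\sum_n\int(\mathbf 1_{B'}fe^{-\ell})(n,x)\,dx$.*

PROOF. Both $f$ and $e^{-\ell}$ change by bounded factors over bounded distances. Fix $\Delta\in\mathbf R^d$, with $\Delta\in\mathbf Z^d$ in case (i), and a time $n$ that occurs in $B$. Twisting by the $\theta\in\Theta_1$ that attains $\ell(n,y-\Delta)$ and applying Lemma 1, we obtain

$$P\{[S_n+\Delta]\in dy\}\le Cn^{-d/2}e^{-\ell(n,y-\Delta)}\lambda(dy).\tag{2.8}$$

With $\Delta=0$ this gives $J(f)\le CI(f)$. In cases (i) and (ii), the reverse inequality follows from Lemma 1(c). In case (iii), assign to each $z\in\bar B$ a ball from (C3) at bounded distance from $z$. By Lemma 1(b), this ball contributes at least $\kappa c^{-d/2}f(z)e^{-\ell(z)}$ to $J(f)$. No point lies in more than $C$ of the assigned balls, so $I(f)\le CJ(f)$. The same covering proves the last assertion of the lemma.

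By Jensen's inequality, $\psi(\theta)>\theta'\mu_0$ for $\theta\ne0$. Hence there are $\varepsilon,\kappa>0$ with $\psi(\theta_\mu)-\theta_\mu'\mu_0\ge\kappa+\varepsilon|\theta_\mu|$ on $K_1$. Call a $k$-step displacement $\Delta$ *typical* if $|\Delta-k\mu_0|\le\varepsilon k$. If $y/m\in K_1$ and $\Delta$ is typical, then with $\theta=\theta_{y/m}$,

$$U(m,y,k,\Delta):=\ell(m-k,y-\Delta)-\ell(m,y)\ge k\psi(\theta)-\theta'\Delta\ge\kappa k.\tag{2.9}$$

By Chernoff's bound and the Cauchy–Schwarz inequality, we can decrease $\kappa$ and choose $\gamma>0$ so that $Ee^{\gamma|\xi_1|}<\infty$ and

$$E[e^{\gamma(k+|S_k|)};S_k\text{ is not typical}]\le Ce^{-\kappa k}.\tag{2.10}$$

Put $U_{m,k}=\ell(Z_{m-k})-\ell(Z_m)$. We claim that for all $H\ge0$ and $k\ge1$,

$$\sum_mE[f(Z_m);Z_m\in B',\ Z_{m-k}\in B,\ U_{m,k}>H]\le C(1+k)^{d/2}e^{-(H+\kappa k)/2}I(f).\tag{2.11}$$

Condition on $\Delta=S_m-S_{m-k}$, and let $y=[S_m]$ and $U=U(m,y,k,\Delta)$, so that $U_{m,k}=U+O(1)$. Since $m/(m-k)\le1+k$, (2.8) bounds the conditional density of $y$ by

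$$C(1+k)^{d/2}c^{-d/2}e^{-\ell(m,y)}e^{-U}.$$

Now fix $(m,y)\in\bar B$ and average $e^{-U}\mathbf 1_{\{U>H-C\}}$ over $\Delta$. The average is at most $Ce^{-H}$. It is also at most $Ce^{-\kappa k}$, by (2.9) for typical $\Delta$ and by (2.10) for the others. The geometric mean of these two bounds gives (2.11).

Next split the $m$th term of $J(f)$ according to whether $T=m$, or $T=m-k$ with $U_{m,k}\le H$, or $T=m-k$ with $U_{m,k}>H$, where $k\ge1$. In the second case,

$$f(Z_m)\le f(Z_T)\exp\{H+\gamma(k+|S_{T+k}-S_T|)\},$$

and by (2.9) the displacement $S_{T+k}-S_T$ is not typical if $k>H/\kappa$. The strong Markov property and (2.10) therefore bound the total contribution of the first two cases by $C_HE[f(Z_T);T<\infty]$. Summing (2.11) over $k$ bounds the third by $Ce^{-H/2}I(f)$. Thus

$$I(f)\le CJ(f)\le CC_HE[f(Z_T);T<\infty]+Ce^{-H/2}I(f).$$

Since $I(f)<\infty$, a large fixed $H$ yields (2.6).

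For (2.7), displacements that are not typical contribute at most $Ce^{-\kappa k}J(1)$. By (2.9), the typical ones are covered by (2.11) with $f=1$ and $H=0$. □

2.3. *Proof of Theorem* 1(a). Each $e^{\ell_\theta(Z_n)}$ is a martingale with mean 1. By (C2) and the maximal inequality, the walk visits $B''$ with probability at most $|\Theta_0|pe^{-\eta c}$. Together with (2.6) for $f=1$, this gives

$$p\asymp I(1).\tag{2.12}$$

So the last assertion of (a) will follow from (2.4).

By (2.12), $v>0$, and by (2.2), $|\log v(\nu)-\log v(\nu')|\le\sqrt c|\nu-\nu'|$. Hence the functions $h_\nu e^{-\ell}$ and

$$u(z)=e^{-\ell(z)}v(\mu(z))^{-1/2}$$

are admissible. For $z\in\bar B$,

$$\sum_{\nu\in\mathcal N}h_\nu(z)v(\nu)^{-1/2}\asymp v(\mu(z))^{-1/2}.$$

Indeed, the grid point nearest to $\mu(z)$ gives the lower bound, and each term is at most $h_\nu(z)^{1/2}v(\mu(z))^{-1/2}$. Multiplying by $e^{-\ell}$ and applying $I$, we obtain

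$$I(u)\asymp A.\tag{2.13}$$

We first bound $V(Q^*)$. Let $z\in B'$ and let $\nu\in\mathcal N$ be nearest to $\mu(z)$. Taylor's theorem gives $\ell_{\theta_\nu}(z)\ge\ell(z)-C$. Keeping only this component of (2.3), we get $L\le CAu(Z_T)$ on $\{Z_T\in B'\}$. On $\{Z_T\in B''\}$, (C2) gives $L\le Cpe^{-\eta c}$. Therefore

$$p^2\le V(Q^*)\le CAJ(u)+Cp^2e^{-\eta c}.$$

By (2.6) and (2.13), $p=O(A)$ and $V(Q^*)=O(A^2)$.

For the lower bound we use $u$ as a test function. Since $\mu(\cdot)$ is bounded and $|\mathcal N|=O(c^{d/2})$,

$$\sqrt{v(\nu)}\ge e^{-C\sqrt c}A\qquad\text{for all }\nu\text{ in the range of }\mu(\cdot).\tag{2.14}$$

By (C2), $u\le Ce^{-\eta c+C\sqrt c}$ on $B''$, so $E[u(Z_T);Z_T\in B'']=o(p)=o(A)$. It follows from (2.6) and (2.13) that

$$E[u(Z_T);Z_T\in B']\ge\kappa A.\tag{2.15}$$

For any $Q$ with $V(Q)<\infty$ and any $\mathcal A\in\mathcal F_T$ contained in $\{Z_T\in B'\}$, the Cauchy–Schwarz inequality gives

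$$(E[u(Z_T);\mathcal A])^2\le V(Q)\,E_Q[u^2(Z_T);\mathcal A].\tag{2.16}$$

It thus suffices to show that $E_\theta[u^2(Z_T);Z_T\in B']\le C$ for all $\theta\in\Theta$.

For $\mu\in K$ and $r=|\theta-\theta_\mu|$, Taylor's theorem near $\theta_\mu$ and convexity elsewhere give

$$\psi(\theta)-\psi(\theta_\mu)-\mu'(\theta-\theta_\mu)\ge\kappa\min(r^2,r).$$

Also $c\min(r^2,r)\ge\sqrt c\,r-1$. With $z$ and $\nu$ as above, it follows that

$$e^{\ell_\theta(z)}u^2(z)\le Ce^{-\kappa\sqrt c|\theta-\theta_\nu|}\,h_\nu(z)e^{-\ell(z)}/v(\nu).$$

Changing measure and using (2.6), we obtain

$$E_\theta[u^2(Z_T);Z_T\in B']\le C\sum_{\nu\in\mathcal N}e^{-\kappa\sqrt c|\theta-\theta_\nu|}\frac{J(h_\nu e^{-\ell})}{v(\nu)}\le C\sum_{\nu\in\mathcal N}e^{-\kappa\sqrt c|\theta-\theta_\nu|}.$$

The points $\theta_\nu$ are at least $\kappa c^{-1/2}$ apart, because $\nabla\psi$ is Lipschitz on $\Theta_1$. The last sum is therefore bounded uniformly in $\theta$. □

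Part (b) uses the same test function and is proved in the Appendix.

2.4. *Nonlinear boundary crossing probabilities.* For (1.2), let $g$ be Borel and take $B=\{(n,x):n_0\le n\le n_1,\ ng(x/n)\ge c\}$. Put $\varrho=\limsup c^{-1}\log(1/p_c)$ and assume the following.

(G1) There is an open neighborhood $O_0$ of $\mu_0$ with $\sup_{O_0}g<1/a$, and $\{\phi\le b\}\subset\Lambda^o$ for some finite $b>\varrho/\delta$.

(G2) Either $F$ is as in (C3)(i) or (ii), or $g$ is locally Lipschitz on $\Lambda^o$ and has a continuous nonzero gradient near every $\mu$ with $g(\mu)=1/a$ and $\phi(\mu)\le\varrho/a$.

Let $K=\{\phi\le b\}\setminus O_0$. The gradient requirement in (G2) concerns only most likely crossings at the final time $n_1$. The following lemma is proved in the Appendix.

LEMMA 3. *Conditions* (G1) *and* (G2) *imply* (C1)–(C3), *with case* (iii) *under the Lipschitz alternative.*

In the setting of Theorem 1 of [6], $\varrho=1/r$, where $r$ is the supremum of $g/\phi$ in their condition (A1), and (G1) follows from their (A1) and (A3). Any point $\mu$ described in (G2) is then a local maximizer of $g-r\phi$, so $\nabla g(\mu)=r\theta_\mu\neq0$. Theorem 1 therefore covers that setting for every $F$, and $Q^*$ has bounded relative error there because some mixture does.

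COROLLARY 1. *Assume* (G1), *and either that $F$ is as in* (C3)(ii) *or that the Lipschitz alternative in* (G2) *holds. Then $p_c\asymp\sum_\nu m_1(\nu)$ and $A\asymp\sum_\nu m_2(\nu)$. In particular,* (1.4) *holds.*

PROOF. By Lemma 2, $I(1)$ and $v(\nu)$ are comparable to the corresponding Lebesgue integrals over $B'$. We may extend these integrals to $B\cap\{x/n\in K\}$. Indeed, the added region has polynomial volume and $e^{-\ell}\le p_ce^{-\eta c}$ on it, so it is negligible by (2.12) and (2.14).

Substitute $x=n\mu$. Since $\phi\ge\kappa$ on $K$, the sum over $n$ is comparable to its largest term. Hence, for $\nu\in\mathcal N$,

$$I(1)\asymp c^{d/2}\int H_c=\sum_{\nu'}m_1(\nu'),\qquad v(\nu)\asymp\sum_{\nu'}e^{-\sqrt c|\nu-\nu'|}m_2^2(\nu').$$

Thus $\kappa m_2(\nu)\le\sqrt{v(\nu)}\le C\sum_{\nu'}e^{-\sqrt c|\nu-\nu'|/2}m_2(\nu')$. Sum over $\nu\in\mathcal N$, noting that $m_2$ vanishes outside $\mathcal N$. □

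Let $\rho=\phi\max(\delta,1/g)$. For continuous $g$, say that *crossings are interior* if the set $\{\mu\in K:g(\mu)\ge1/a\}$ is nonempty and every minimizer of $\rho$ on it satisfies $1/a<g<1/\delta$. Denote the minimum by $\rho_*$.

Suppose that (G1) holds, $g$ is locally Lipschitz and crossings are interior. Apply Lemma 1(b) at a minimizer $\mu$, with $n=\lceil c/g(\mu)\rceil+j$ for a large fixed $j$. The ball in that lemma then lies in $B$, so $\varrho\le\rho_*$. Hence there are no points of the kind described in (G2), and Corollary 1 applies. It gives $\varrho=\rho_*$, so the minimizers lie in the interior of $K$. By compactness, every sufficiently small neighborhood $O$ of the set of minimizers satisfies

$$H_c\asymp e^{-c\phi/g}\ \text{ on }O,\qquad H_c\le p_ce^{-\kappa c}\ \text{ off }O.\tag{2.17}$$

Call $g$ *semiconvex* if, locally on $\Lambda^o$, $g(\mu)+C|\mu|^2$ is convex for some $C$. Such functions are locally Lipschitz. They include convex functions, functions with a locally Lipschitz gradient, and finite maxima of these.

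COROLLARY 2. *Assume* (G1). *If $g$ is semiconvex and crossings are interior, then $V(Q^*)=O(p_c^2)$, whatever the distribution $F$ and the structure of the set of minimizers.*

PROOF. Near the minimizers, $\rho=\phi/g$. Since $g$ is Lipschitz and $\phi$ is smooth,

$$\rho(\mu+y)+\rho(\mu-y)-2\rho(\mu)=-\frac{\phi(\mu)}{g^2(\mu)}\{g(\mu+y)+g(\mu-y)-2g(\mu)\}+O(|y|^2)\le C|y|^2.$$

By (2.17) and convexity of the exponential, $H_c(\mu)\le C\{H_c(\mu+y)+H_c(\mu-y)\}$ for $|y|\le c^{-1/2}$. Averaging over $y$, and using (2.17) away from the minimizers, we obtain

$$m_2(\nu)\le C\sum_{|\nu'-\nu|\le C/\sqrt c}m_1(\nu')+p_ce^{-\kappa c}.$$

Sum over $\nu\in\mathcal N$ and apply Corollary 1 and Theorem 1. □

**3. Last exits, Fourier inversion, splitting and bounded relative error.** Let $\Pi$ be the probability measure on $\bar B$ defined by $\int f\,d\Pi=I(f)/I(1)$. Like a mixing distribution, it is a finite-dimensional distribution that is set up once for all runs. We charge one unit of cost for each draw from $\Pi$, $F$, $F_\theta$ or a standard distribution, for each evaluation of $\psi$, $\theta_\mu$ or $\chi_\theta$, and for each test of membership in $B'$ or $B''$.

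THEOREM 2. *Assume* (C1)–(C3). *The estimator $Y=Y'+Y''$ defined below satisfies $EY=p$ and $EY^2=O(p^2)$. Its expected cost is $O(1)$ in cases* (i) *and* (ii), *and $O(c)$ in case* (iii).

In cases (i) and (ii), the work of a single mixture run thus buys relative variance $O(1/c)$.

Several ingredients of the construction are known. Choosing an exceedance location first is the device of [1, 14]. Simulating the inversion integral at the saddlepoint comes from [2], and randomized truncation is used as in [15]. For splitting and resampling in large deviation problems, see [7, 9].

PROOF. Write $p=p'+p''$, where $p'$ is the probability of visiting $B'$, and $p''$ is that of visiting $B''$ but never $B'$. For a walk started at $z$ and moving under $P$, let $\sigma\ge1$ be the number of steps until it next visits $B'$. Decomposing at the last visit gives

$$p'=\sum_nE[\omega(Z_n);Z_n\in B'],\qquad \omega(z):=P\{\sigma=\infty\mid\text{start at }z\}.\tag{3.1}$$

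*The remote part.* With probability $1-1/c$, put $Y''=0$. Otherwise choose $n\ge1$ with probability $w_n=(e^\eta-1)e^{-\eta n}$, and choose $\theta$ uniformly from $\Theta_0$. Generate $n$ steps under $P_\theta$, and if $n<n_1$ continue under $P$ until time $n_1$. Put

$$Y''=\frac{c\,\mathbf 1\{B''\text{ is first visited at time }n,\text{ and }B'\text{ is never visited}\}}{w_n|\Theta_0|^{-1}\sum_{\theta\in\Theta_0}e^{\ell_\theta(Z_n)}}.$$

Then $EY''=p''$ and the expected cost is $O(1)$. By (C2), $0\le Y''\le Ccpe^{-\eta c}$.

*The main part in cases* (i) *and* (ii). Draw $Z=(n,x)$ from $\Pi$ and put $\theta=\theta_{x/n}$. Independently draw $\tau\in\mathbf R^d$ with density $\varphi(\tau)\propto(1+|\tau|)^{-d-1}$, and an integer $N$ with $P\{N\ge k\}=k^{-2}$ for $k\ge1$. Run the walk from $Z$ under $P$ for $N$ steps, and set

$$X=\frac{\operatorname{Re}\{\chi_\theta(\tau/\sqrt c)^n\}}{(2\pi)^d\varphi(\tau)}\mathbf 1_{\{\tau/\sqrt c\in\mathbf T\}},\qquad Y'=I(1)\,X\,(1-\sigma^2\mathbf 1_{\{\sigma\le N\}}).\tag{3.2}$$

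The expected cost is $O(EN)=O(1)$.

Given $Z$, the last two factors of $Y'$ are independent. The first has mean $c^{d/2}f_{\theta,n}(x)$ by Fourier inversion, and the second has mean $\omega(Z)$. Since $e^{-\ell(n,x)}f_{\theta,n}(x)$ is the density of $S_n$ under $P$, (3.1) gives $EY'=p'$.

By (2.5), $|X|\le C$, and so

$$E(Y')^2\le CI(1)^2\Big(1+\sum_{k\ge1}k^2P\{\sigma=k\}\Big).$$

By Lemma 1(c), the measure $I(1)\Pi$ is at most $C\sum_nP\{Z_n\in\cdot\}$ on $B'$. Hence (2.7) gives $P\{\sigma=k\}\le Ce^{-\kappa k}$, and $E(Y')^2=O(p^2)$ by (2.12).

*The main part in case* (iii). Draw $(n,y)$ from $\Pi$, and condition on it. Put $\mu=y/n$ and $\theta=\theta_\mu$. Let $k_0=n$ and $k_{i+1}=\lfloor k_i/2\rfloor$, and let $r$ be the first index with $k_r=0$. Let $q_i(x)=P_\theta\{x+S_{k_i}\in D(y)\}$ for $i\le r$. For $i<r$, let

$$b_i(x)=k_i^{-d/2}\big(1+|y-x-k_i\mu|/\sqrt{k_i}\big)^{-d-1},\qquad a_i=2^{i/2}n^{d/2}b_i.$$

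Lemma 1(a) gives

$$q_i(x)\sup q_{i+1}\le Cb_i^2(x),\qquad E_\theta b_i(S_{n-k_i})\le Cn^{-d/2}.\tag{3.3}$$

The second bound is immediate for $i=0$. For $i\ge1$ it holds because $n-k_i\ge n/2$ and the suprema of $b_i$ over the unit lattice cubes have a bounded sum.

Start with one particle of weight 1 at the origin. At stage $i=0,\dots,r-1$, replace each particle, of weight $w$ and position $x$, by a Poisson number of particles with mean $wa_i(x)$. Give each new particle weight $1/a_i(x)$ and let it take $k_i-k_{i+1}$ independent steps under $P_\theta$.

By induction, the weighted empirical measure before stage $i$ has as its mean the $P_\theta$-law of $S_{n-k_i}$. By (3.3), the expected cost is at most $C\sum_i2^{i/2}k_i=O(c)$.

The sums $M_i=\sum wq_i(x)$, taken over the particles present after $i$ stages, form a martingale. Here $M_0\le Cn^{-d/2}$, and $M_r$ is the total final weight in $D(y)$. The variance formula for compound Poisson sums and (3.3) give

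$$E(M_{i+1}-M_i)^2\le E_\theta\Big[\frac{q_i\sup q_{i+1}}{a_i}(S_{n-k_i})\Big]\le C2^{-i/2}n^{-d}.$$

Thus $EM_r^2\le Cc^{-d}$.

If $M_r=0$, put $Y'=0$. Otherwise select a final particle in $D(y)$ with probability proportional to its weight, and call its position $x^*$. Run the walk from $(n,x^*)$ under $P$ until time $n_1$, and put

$$Y'=I(1)\,c^{d/2}M_r\,e^{-\theta'(x^*-y)}\mathbf 1_{B'}(n,x^*)\mathbf 1_{\{\sigma=\infty\}}.\tag{3.4}$$

Averaging over the particles and then over $(n,y)$ gives $EY'=p'$ by (3.1). Since $|x^*-y|\le\sqrt d$, we have $E(Y')^2\le CI(1)^2=O(p^2)$. □

**4. Extension to uniformly recurrent Markov random walks.** Let $(X_n,S_n)$ be a Markov additive process. Suppose that the law $P(x,\cdot)$ of $(X_1,\xi_1)$ given $X_0=x$ satisfies

$$C_0^{-1}\varpi(\cdot)\le P(x,\cdot)\le C_0\varpi(\cdot)\qquad\text{for all }x,\tag{4.1}$$

where $\varpi$ is a probability measure. Let $\Theta=\{\theta:\int e^{\theta's}\varpi(dx,ds)<\infty\}$, and assume $0\in\Theta^o$. By [12], for $\theta\in\Theta$ the kernel $\int e^{\theta's}P(x,dx',ds)$ has a maximal simple eigenvalue $e^{\psi(\theta)}$, with an eigenfunction $r(\cdot;\theta)$ that is bounded and bounded away from zero. The function $\psi$ is convex, and analytic on $\Theta^o$. Assume that $\nabla^2\psi$ is positive definite. Let $P_\theta$ have kernel $e^{\theta's-\psi(\theta)}\{r(x';\theta)/r(x;\theta)\}P(x,dx',ds)$, put $\mu_0=\nabla\psi(0)$, and define the other quantities from $\psi$ as before.

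THEOREM 3. *Under these assumptions, Theorems* 1(a) *and* 2 *hold in case* (iii). *Corollaries* 1 *and* 2 *hold under the Lipschitz alternative in* (G2).

PROOF. The i.i.d. structure entered these proofs in three ways.

First, it gave the likelihood ratio $e^{\ell_\theta(Z_n)}$. This is now multiplied by $r(X_n;\theta)/r(X_0;\theta)$, which lies in $[C_0^{-2},C_0^2]$ by (4.1) and the eigenvalue equation. We include this factor in all likelihood ratios, including those in $Y''$ and (3.4). The estimators remain unbiased, and the bounds change only by constants.

Second, we factorized upper bounds at a given time in Lemmas 1(a) and 2. By (4.1), $P_\theta(x,\cdot)\le C_0^4P_\theta(x',\cdot)$ for all $x,x'$ and $\theta$. So the conditional law of all future increments, given the past, is at most $C_0^4$ times their law from a fixed state. The factorizations therefore hold up to constants. In the splitting scheme each particle carries its state, and the functions $q_i$ satisfy (3.3) uniformly in that state.

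Third, we used transforms of $S_n$. The bound $E_\theta e^{t'S_k}\le C_0^2e^{k\{\psi(\theta+t)-\psi(\theta)\}}$ gives (2.10) and the tail hypothesis in Lemma 1(a). The kernels $P_\theta$ satisfy Doeblin's condition uniformly, so they have a uniform spectral gap on bounded functions. Analytic perturbation of the leading eigenvalue yields

$$E_\theta e^{it'S_n}=(1+O(|t|))e^{n\{\psi(\theta+it)-\psi(\theta)\}}+O(e^{-\kappa n})\qquad(|t|\le\kappa),$$

uniformly in $\theta\in\Theta_1$ and the initial state. The proofs of Lemma 1(a) and (b) use only such small $t$, and so apply with this expansion. □

**5. Implementation and examples.** The distributions in Sections 2 and 3 need not be computed exactly. As observed in [6] for their mixing density, any weights that are at least a constant multiple of those in (2.3) give the same order of second moment. Similarly, $\Pi$ may be replaced by any probability measure $\widetilde\Pi\ge\kappa\Pi$. The factor $I(1)$ in (3.2) and (3.4) then becomes $I(1)\,d\Pi/d\widetilde\Pi$, in which $I(1)$ cancels. Finding $\widetilde\Pi$ is a problem in dimension $d+1$ whose difficulty depends on $B$, and its cost is not included in Theorem 2.

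EXAMPLE 1. Assume (G1), with $g$ locally Lipschitz and crossings interior. Suppose that $\rho$ has a unique minimizer $\mu_*$, and that for small $y$,

$$\rho(\mu_*+y)-\rho_*\asymp|y^{(1)}|^s+|y^{(2)}|^2,\qquad1\le s\le2.$$

Here $y^{(1)}$ and $y^{(2)}$ are the components of $y$ in a $k$-dimensional subspace and its orthogonal complement. Put $\beta=k(1/s-1/2)$. By (2.17),

$$\sum m_1\asymp c^{-\beta}e^{-c\rho_*},\qquad\sum m_2^2\asymp c^{-\beta}e^{-2c\rho_*}.$$

Bounding $m_2^2(\nu)$ by $\sum m_1$ times the supremum of $H_c$ on the cube at $\nu$ gives $m_2^2(\nu)\le Cc^{-\beta}e^{-2c\rho_*-\kappa c|\nu-\mu_*|^2}$. Hence $(\sum m_2)^2\asymp\sum m_2^2$. By Theorem 1 and Corollary 1,

$$\inf_QV(Q)\asymp c^{\beta}p_c^2,\tag{5.1}$$

where $Q$ ranges over all mixtures of i.i.d. laws.

For instance, take normal increments and $g(\mu)=\phi(\mu)/(1+|\mu-\mu_*|^s)$, with $1/a<\phi(\mu_*)<1/\delta$. Then $k=d$, so every $\beta\in[0,d/2]$ occurs, and the bound in Theorem 1(b) is attained. For $1<s<2$, the gradient of $g$ is locally Hölder continuous with exponent $s-1$. Thus the Lipschitz gradient that suffices in Corollary 2 cannot be replaced by a Hölder gradient of any exponent below 1.

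EXAMPLE 2. Let the increments have independent $N(-1,1)$ coordinates, and let $\delta<1<a$. The choice $g(\mu)=\max_j\mu_j$, of the type studied in [11], is convex and has interior crossings. So $Q^*$ has bounded relative error.

For $g(\mu)=\min_j\mu_j$, all coordinates must exceed $c$ simultaneously. Writing $\mu=t(1,\dots,1)'+y$ with $\sum y_j=0$, we have

$$\frac{\phi(\mu)}{g(\mu)}=\frac{d(t+1)^2+|y|^2}{2(t+\min_jy_j)}.$$

Example 1 applies with $\rho_*=2d$, $k=d-1$ and $s=1$. Every mixture of i.i.d. laws therefore has relative second moment at least $\kappa c^{(d-1)/2}$, and each run takes order $c$ steps.

The estimator of Theorem 2 has bounded relative error at bounded expected cost, and here it needs no numerical integration. On $B$,

$$n\phi(x/n)\ge2dc+\frac{d(n-c)^2}{2n_1}+\sum_j(x_j-c),$$

while $c^{d/2}I(1)\asymp\sqrt c\,e^{-2dc}$. A valid $\widetilde\Pi$ is thus obtained by rounding an $N(c,n_1/d)$ variable to get $n$, and taking the $x_j-c$ to be independent standard exponential variables.

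EXAMPLE 3. Let $n_0=n_1=n$ and $c=n/a$, so that (1.2) is the tail probability $P\{g(S_n/n)\ge1/a\}$. Assume (G1), and that $g$ is twice continuously differentiable with $\nabla g\ne0$ on $\{g=1/a\}$.

Since $\nabla\phi\neq0$ on $K_1$, a band $\{t\le n\phi\le t+1\}$ fills a fraction $O(n^{-1/2})$ of any cube that meets $K$. Splitting $H_c$ at a height $w>0$ gives $m_1\le Cwn^{-1/2}+m_2^2/w$. Optimizing over $w$ yields $m_2\ge\kappa n^{1/4}m_1$.

Conversely, every $\mu\in K$ with $g(\mu)\ge1/a$ is within $O(1/n)$ of the center of a box in $\{g\ge1/a\}$ with sides $n^{-1},n^{-1/2},\dots,n^{-1/2}$. On at least half of this box, $n\phi\le n\phi(\mu)+C$. So the supremum of $H_c$ on a cube is at most $C\sqrt n$ times the sum of $m_1$ over nearby cubes. The only exceptions are the cubes near $\{\phi=b\}$, which contribute $o(p_c)$ to $\sum m_2$. Since $m_2^2\le m_1\sup H_c$ on each cube, $\sum m_2\le Cn^{1/4}\sum m_1$.

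It follows that $\inf_QV(Q)\asymp V(Q^*)\asymp\sqrt n\,p_c^2$. This is the order in Theorem 2 of [6], now without the manifold and nondegeneracy conditions, and with the lower bound valid for all mixtures of i.i.d. laws.

## APPENDIX

PROOF OF LEMMA 1. Choose a real Schwartz function $\zeta$ with $\zeta(0)\ne0$ whose Fourier transform is supported in $\{|t|\le\kappa/2\}$. If $m$ is $\zeta^2$ times a polynomial, then $\widehat m$ is supported in $\{|t|\le\kappa\}$, and

$$E_Gm(S_n-x)=(2\pi)^{-d}\int_{|t|\le\kappa}\widehat m(t)\chi_G(t)^ne^{it'(n\mu_G-x)}dt.\tag{A.1}$$

For $m=\zeta^2$, the right-hand side is $O(n^{-d/2})$. Covering $D(x)$ by finitely many small balls gives $\sup_xP_G\{S_n\in D(x)\}\le Cn^{-d/2}$.

For $n\ge2$, split $S_n$ into sums of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ terms. If $S_n\in D(x)$, one of them deviates from its mean by at least $(|x-n\mu_G|-\sqrt d)/2$. Apply the tail hypothesis to that sum and the bound just proved to the other. For $n=1$, the tail hypothesis alone suffices. The laws $F_\theta$, $\theta\in\Theta_1$, have uniformly positive definite covariances and a uniformly bounded exponential moment, so they satisfy both hypotheses by Taylor's theorem and Chernoff's bound. This proves (a).

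For (b), take $m(x)=(R^2-|x|^2)\zeta^2(x)$, with $R$ so large that $\int m>0$. Rescaling (A.1) and using dominated convergence, we get

$$n^{d/2}E_{\theta_\mu}m(S_n-n\mu)\to(2\pi)^{-d/2}\{\det\nabla^2\psi(\theta_\mu)\}^{-1/2}\int m,$$

uniformly in $\mu\in K$. Since $m\le C\mathbf 1_{\{|x|\le R\}}$, (b) follows.

In cases (i) and (ii), $|\chi_\theta(t)|<1$ for $t\in\mathbf T\setminus\{0\}$. By continuity, and by the assumed decay in case (ii), it is bounded away from 1 on $\{\theta\in\Theta_1,\ t\in\mathbf T,\ |t|\ge\kappa\}$. On this set we therefore have $|\chi_\theta(t)|^n\le Ce^{-\kappa n}|t|^{-d-1}$ for the stated values of $n$. Together with the Gaussian bound near $0$, this gives (2.5). The rest of (c) follows by Fourier inversion and dominated convergence. □

PROOF OF THEOREM 1(b). In cases (i) and (iii), $\sqrt{v(\nu)}\le c^{-d/4}\sum_{z\in\bar B}h_\nu(z)^{1/2}e^{-\ell(z)}$. Summing over $\nu$ gives $A\le Cc^{d/4}I(1)$, and hence $A^2=O(c^{d/2}p^2)$.

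For the lower bound, take disjoint balls $D_0,\dots,D_d$ centered at affinely independent points of the support of $F$. Make them so small that

$$\sum_{j=1}^d\{t'(x_j-x_0)\}^2\ge\kappa|t|^2\qquad\text{for all }t\text{ and all }x_j\in D_j.\tag{A.2}$$

Choose $\beta,M>0$ with $F_\theta(D_j)\ge2\beta$ and $E_\theta|\xi_1|^2\le M/2$ for all $j$ and all $\theta\in\Theta_1$. Let $\mathcal E_n$ be the event that $\max_{i\le n}|\xi_i|\le c^{1/4}$, that $\sum_{i\le n}|\xi_i|^2\le Mn$, and that each $D_j$ contains at least $\beta n$ of $\xi_1,\dots,\xi_n$.

Markov's inequality with high moments shows that $\mathcal E_n$ fails with $P_\theta$-probability $O(c^{-d})$, uniformly in $\theta\in\Theta_1$ and $n_0\le n\le n_1$. Twisting separately on each unit cube, we obtain

$$E[u(Z_T);Z_T\in B',\ \mathcal E_T\text{ fails}]\le Cc^{-d}\sum_{z\in\bar B}u(z)e^{-\ell(z)}=o(A).$$

Let $\mathcal A=\{Z_T\in B'\}\cap\mathcal E_T$. By (2.15), $E[u(Z_T);\mathcal A]\ge\kappa A$. In view of (2.16), it suffices to bound

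$$\sum_{(n,y)\in\bar B}u^2(n,y)\,P_G(\{S_n\in D(y)\}\cap\mathcal E_n)\tag{A.3}$$

uniformly over all distributions $G$. If (A.3) is nonzero, conditioning $G$ on $\{|x|\le c^{1/4}\}$ can only increase it. So we may assume that $G$ is supported in this ball.

Suppose first that $G(D_j)<\beta/2$ for some $j$, or that $E_G|\xi_1|^2>2M$. Then $P_G(\mathcal E_n)\le e^{-\kappa\sqrt c}$ by Chernoff's bounds, applied in the second case to the variables $|\xi_i|^2/\sqrt c\in[0,1]$. For $z\in\bar B$ we have $v(\mu(z))\ge c^{-d/2}e^{-2\ell(z)}$, and so $u^2(z)\le c^{d/2}$. Hence (A.3) is at most $n_1c^{d/2}e^{-\kappa\sqrt c}=o(1)$.

Otherwise, (A.2) gives, for all $t$ in a fixed neighborhood of $0$,

$$1-|\chi_G(t)|^2\ge\sum_{j=1}^d\int_{D_j}\int_{D_0}\{1-\cos t'(x-x')\}\,dG(x')\,dG(x)\ge\kappa|t|^2.$$

Also $|\xi_1-\mu_G|\le2c^{1/4}\le\sqrt n$, so $E_G\exp\{t'(S_k-k\mu_G)/\sqrt n\}\le e^{2M}$ for unit vectors $t$ and $k\le n$. Thus Lemma 1(a) applies with constants independent of $G$. Grouping the terms of (A.3) by the grid point nearest to $y/n$, we bound it by

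$$C\sum_{\nu\in\mathcal N}e^{-\kappa\sqrt c|\nu-\mu_G|}\frac{I(h_\nu e^{-\ell})}{v(\nu)}\le C.\qquad\square$$

PROOF OF LEMMA 3. Take $\varepsilon>0$ with $\varrho+\varepsilon<\delta b$, and let $B_0=\{(n,x)\in B:n\phi(x/n)\le(\varrho+\varepsilon)c\}$. By (G1), the points of $B$ within any fixed distance of $B_0$ satisfy (C1).

For $0<\varepsilon'<b$, there is a finite set $\Theta_0\subset\Theta^o$ such that

$$\max_{\theta\in\Theta_0}\{\theta'\mu-\psi(\theta)\}\ge\min\{\phi(\mu),b\}-\varepsilon'\qquad\text{for all }\mu\in\mathbf R^d.$$

On the compact set $\{\phi\le b\}$ this is achieved by a fine net. It extends outside that set along rays from $\mu_0$, because the left-hand side is convex, is at most $0$ at $\mu_0$, and is at least $b-\varepsilon'$ on the boundary. For small $\varepsilon'$, we get $\max_{\Theta_0}\ell_\theta\ge(\varrho+\varepsilon/2)c$ on $B\setminus B_0$. Since $n\le n_1$ on $B$, (C2) holds whenever $B'\supset B_0$. In cases (i) and (ii), take $B'=B_0$.

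Under the Lipschitz alternative, let $z=(n,n\mu)\in B_0$. The function $ng(x/n)$ is uniformly Lipschitz in $x$ near such points. To find a ball of radius $R$ in $B$ at bounded distance from $z$, it therefore suffices to find a point at bounded distance, with time in $[n_0,n_1]$, at which this function is at least $c+CR$. Fix a large integer $j$.

If $n+j\le n_1$, the point $(n+j,(n+j)\mu)$ will do, because $g(\mu)\ge c/n_1$. If $n+j>n_1$ and $g(\mu)\ge1/a+\varepsilon$, then $z$ itself will do. In the remaining case, $|g(\mu)-1/a|\le\varepsilon$ and $\phi(\mu)\le(\varrho+2\varepsilon)/a$. For small $\varepsilon$, compactness and (G2) show that $\nabla g$ is uniformly continuous and bounded away from zero near all such $\mu$. A bounded displacement of $x$ along $\nabla g(\mu)$ then gives the required point.

All these balls lie within some fixed distance $R''$ of the corresponding points of $B_0$. Let $B'$ consist of the points of $B$ within distance $R''$ of $B_0$. Then (C3)(iii) holds with $R'=2R''+1$. □
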